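\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Baxterisation of braided Hopf algebras\\ and $R$-matrices with a continuous spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Cayley transform of a constant solution of the Yang--Baxter equation is a Baxterisation if and only if
one explicit relation on three strands holds. The same relation is necessary and sufficient for a closed formula to give a
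solution, with a spectral parameter and a continuous spin, on the whole Nichols algebra of the constant solution.
No characteristic equation and no quantum affine algebra is used. The formula applies to the symmetric powers for $gl(N)$
and to the multiples of every cominuscule weight, including those of $E_6$ and $E_7$. It also applies to
braidings coming from finite groups, for which it gives one-parameter families of regular $R$-matrices with $12$ and $72$ states.
\end{abstract}

\section{Introduction}

Solutions of the Yang--Baxter (YB) equation come in two kinds. Those which depend on a spectral parameter govern
factorised scattering \cite{Yang} and produce commuting transfer matrices in statistical mechanics \cite{Bax}.
The constant ones give representations of the braid groups and invariants of knots. One usually passes from the first kind to the
second by taking a limit. The opposite direction, named Baxterisation by Jones \cite{Jo}, is much less understood. Given
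an invertible operator $\si$ on $V\ot V$ satisfying the braid relation, one looks for a function $\check R(u)$, having $\si$ as a limit
up to normalisation, such that
\begin{equation}\label{YB}
\check R_1(v)\check R_2(uv)\check R_1(u)=\check R_2(u)\check R_1(uv)\check R_2(v)\ .
\end{equation}

The classical answers assume that $\si$ has few eigenvalues. Jones treated the Hecke algebra and the Birman--Murakami--Wenzl (BMW) algebra.
Conditions for three and four eigenvalues were found in \cite{CGX}; see also \cite{Mar} for a cubic quotient of the braid group algebra
covering the main examples. The Hecke and BMW formulas can both be written as a ratio of two linear functions of $\si$ (see \cite{IO}),
and ratios of this shape were used for other algebras in \cite{Sn,BtB}.

A second problem is to go from $V$ to larger spaces. The fusion procedure \cite{KRS} does it in principle, at the price of
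long products of $R$-matrices. When a quantum affine algebra is available, the spectral decomposition can often be computed instead \cite{Jim,DGZ}.
Closed formulas are best developed for the symmetric powers of the vector representation of $U_q(gl_N)$. For these, the matrix coefficients are known
\cite{KMMO,BM}, and Cramp\'e and Poulain d'Andecy \cite{CP} have given a Baxterisation formula inside the fused Hecke algebra.
Their formula, which is our starting point, does not depend on $N$ and uses only the Hecke relation. We ask here
which relation is really needed, for an arbitrary $\si$, to solve both problems by closed formulas.

\paragraph{Main result.}
Let $\si$ be any invertible solution of the braid relation on a finite-dimensional space $V$. The role of the $q$-symmetric powers is played
by the Nichols algebra $H$ of $\si$. It is a graded braided Hopf algebra, with product $m$, coproduct $\Delta$ and antipode $S$.
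Let $t_a$ be the multiplication by $a^n$ in degree $n$, and set
\[
\Pi_{a,b}=m\,(t_a\ot t_bS)\,\Delta\ ,\qquad Y_{a,b,c}=(\Pi_{a,b}\ot\Pi_{b,c})\,\Delta\,\Pi_{a,c}^{-1}\ .
\]
We prove that the following three statements are equivalent.
\begin{enumerate}
\item On $V^{\ot3}$, we have
\[
(1+\si_1+\si_2+\si_1\si_2+\si_2\si_1+\si_1\si_2\si_1)(\si_1-\si_2+\si_1\si_2-\si_2\si_1)=0\ .
\]
\item The Cayley transform $(u-\si)(1-u\si)^{-1}$ satisfies the YB equation.
\item The operators on $H\ot H$
\[
\check R^{(\la,\mu)}(u)=(\id\ot m)\,(Y_{1,\mu,\la u}\ot\id)\,(m\ot\id)\,(\id\ot Y_{1,u,\mu})
\]
satisfy the YB equation, with independent spin parameters on the three spaces.
\end{enumerate}
The number of eigenvalues of $\si$ is arbitrary and $\si$ need not be diagonalisable. For generic $\la$, the solution in the third statement is regular, that is,
$\check R^{(\la,\la)}(1)=\id$. Its value at $u=0$ is a constant solution of the type constructed from Nichols algebras in \cite{GK},
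and contains a multiple of $\si$ as a block. For special values of the spin, it restricts to smaller spaces.

For the Hecke algebra, these smaller spaces are the symmetric powers considered in \cite{CP}. The same formula covers the
rectangular representations of $gl(N)$, the traceless symmetric powers for $so(N)$, and more generally the multiples of any cominuscule weight.
For these representations the existence of a solution was known from quantum affine algebras. Our proof does not use them, and
so it also applies to the Nichols algebras of dimensions $12$ and $72$ attached to the transpositions of $S_3$ and to the tetrahedron.
The first of these underlies the knot polynomial studied in \cite{GL}. We do not know of earlier regular solutions on these two algebras.

Two ingredients have precedents. Writing an $R$-matrix as a product of two operators, each exchanging one half of the parameters,
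is an idea of Derkachov \cite{Der} for $sl(2)$. For the $q$-symmetric algebra, our two factors are versions of the stochastic $R$-matrix of
\cite{KMMO}, and their product is the factorised formula of \cite{BM}. What we add is the construction for a general
braided Hopf algebra and the exact condition for its validity. This condition does fail for some $\si$, and we do not decide
whether such a $\si$ can be Baxterised by another formula.

\paragraph{Organisation of the paper.} Section \ref{sec-H} contains the notation for braided Hopf algebras and the definition of the maps
$\Pi$ and $Y$. The theorems are stated in Section \ref{sec-Bax}, with their consequences and examples. They are proved in Section \ref{sec-proof}.

\section{Braided Hopf algebras}\label{sec-H}

Throughout the paper, $V$ is a finite-dimensional complex vector space and $\si\in GL(V\ot V)$ satisfies $\si_1\si_2\si_1=\si_2\si_1\si_2$.
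An index $i$ means that an operator acts on the factors $i$ and $i+1$. Products of operators are read from right to left.
Unless a value is specified, the parameters are indeterminates and the scalars are extended to rational functions of them.
The standard facts recalled in the next two paragraphs can be found in \cite{HS}.

\paragraph{Nichols and pre-Nichols algebras.} The operator $\si$ extends to a braiding of the tensor algebra $T(V)$, obtained by crossing a
group of strands over another one. We still denote it by $\si$. There is a unique braided Hopf algebra structure on $T(V)$ with $\Delta(v)=v\ot1+1\ot v$ for $v\in V$.

\begin{defi}
A \emph{pre-Nichols algebra} of $\si$ is a graded braided Hopf algebra $H=\bigoplus_{n\geq0}H_n$ which is a quotient of $T(V)$, with $H_0=\CC$ and $H_1=V$.
The smallest one is the \emph{Nichols algebra} of $\si$.
\end{defi}

The relations of degree $n$ of the Nichols algebra form the kernel of the sum of the $n!$ positive permutation braids. In degree $2$ this sum is $1+\si$, and
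in degree $3$ it is
\begin{equation}\label{Omega}
\Omega=(1+\si_1)(1+\si_2+\si_2\si_1)\ .
\end{equation}

From now on $H$ is a pre-Nichols algebra, with counit $\ep$. We write $m_n$ for the product of $n$ factors and $\Delta_n$ for the iterated coproduct
with values in $H^{\ot n}$. The antipode is bijective, and
\begin{equation}\label{Hopf}
\Delta m=(m\ot m)\,\si_2\,(\Delta\ot\Delta)\ ,\quad Sm=m\,\si\,(S\ot S)\ ,\quad \Delta S=(S\ot S)\,\si\,\Delta\ .
\end{equation}

\paragraph{Natural maps.} A map $f$ between tensor powers of $H$ is \emph{natural} if it slides through crossings:
$\si(f\ot\id)=(\id\ot f)\si$ and $\si(\id\ot f)=(f\ot\id)\si$. The structure maps of $H$ are natural, and so is the Hopf algebra endomorphism $t_a$
which multiplies $H_n$ by $a^n$. Linear combinations, products, tensor products and inverses of natural maps are natural.

\paragraph{Shapovalov operators and splitting maps.} We set
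\begin{equation}\label{Pi}
\Pi_{a,b}=m\,(t_a\ot t_bS)\,\Delta\qquad\text{and}\qquad\Pi_\la=\Pi_{1,\la}\ .
\end{equation}
On $H_n$, the operator $\Pi_{a,b}$ is a homogeneous polynomial of degree $n$ in $a,b$. We have
\begin{equation}\label{Pi-val}
\Pi_{1,0}=\id\ ,\qquad \Pi_{0,1}=S\ ,\qquad \Pi_{a,a}=\ep(\cdot)1\ ,\qquad \Pi_{ca,cb}=t_c\,\Pi_{a,b}\ .
\end{equation}
In particular $\Pi_{a,b}$ is invertible for generic $a,b$. We call $\Pi_\la$ a Shapovalov operator because, for quantum groups, its image is a simple highest weight module.

\begin{defi}
The \emph{splitting map} $Y_{a,b,c}:H\to H\ot H$ is
\begin{equation}\label{Y}
Y_{a,b,c}=(\Pi_{a,b}\ot\Pi_{b,c})\,\Delta\,\Pi_{a,c}^{-1}\ .
\end{equation}
\end{defi}
It is unchanged when $a,b,c$ are multiplied by a common factor. The coassociativity of $\Delta$ gives
\begin{equation}\label{coass}
(Y_{a,b,c}\ot\id)\,Y_{a,c,d}=(\id\ot Y_{b,c,d})\,Y_{a,b,d}\ .
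\end{equation}

\begin{exa}\label{ex-line}
Let $V=\CC x$ and $\si=q^2$ with $q$ generic. Then $H=\CC[x]$ and $\Pi_{a,b}$ multiplies $x^n$ by $(a,b)_n=\prod_{i=0}^{n-1}(a-bq^{2i})$. Therefore
\[
Y_{a,b,c}(x^n)=\sum_{p=0}^n\binom{n}{p}_{\!q^2}\frac{(a,b)_p\,(b,c)_{n-p}}{(a,c)_n}\ x^p\ot x^{n-p}\ ,
\]
where the binomial is the Gaussian one.
\end{exa}

\section{Baxterisation formulas in $V$ and $H$}\label{sec-Bax}

All the results depend on the following operator on $V^{\ot3}$:
\begin{equation}\label{Z}
Z=\si_1-\si_2+\si_1\si_2-\si_2\si_1=(1-\si_2)\si_1-(1-\si_1)\si_2\ .
\end{equation}

\begin{thm}\label{th-V}
The function $\check R(u)=(u-\si)(1-u\si)^{-1}$ satisfies the Yang--Baxter equation \eqref{YB} if and only if $\Omega Z=0$.
\end{thm}

\begin{thm}\label{th-H}
Let $H$ be a pre-Nichols algebra of $\si$ and define, on $H\ot H$,
\begin{equation}\label{R}
\check R^{(\la,\mu)}(u)=(\id\ot m)\,(Y_{1,\mu,\la u}\ot\id)\,(m\ot\id)\,(\id\ot Y_{1,u,\mu})\ .
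\end{equation}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The map $m_3Z:V^{\ot3}\to H_3$ is zero.
\item[(b)] The Shapovalov operators commute: $\Pi_\la\Pi_\mu=\Pi_\mu\Pi_\la$.
\item[(c)] The Yang--Baxter equation holds on $H^{\ot3}$:
\begin{equation}\label{YBmixed}
\check R_1^{(\mu,\nu)}(v)\,\check R_2^{(\la,\nu)}(uv)\,\check R_1^{(\la,\mu)}(u)=
\check R_2^{(\la,\mu)}(u)\,\check R_1^{(\la,\nu)}(uv)\,\check R_2^{(\mu,\nu)}(v)\ .
\end{equation}
\end{itemize}
\end{thm}

For the Nichols algebra, condition (a) reads $\Omega Z=0$. So the two theorems together give the equivalence announced in the introduction.
The next proposition lists the properties of the solution. All three statements are proved in Section \ref{sec-proof}.

\begin{prop}\label{prop}
Assume that the conditions of Theorem \ref{th-H} hold.
\begin{itemize}
\item[(i)] There is a second expression
\begin{equation}\label{R2}
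\check R^{(\la,\mu)}(u)=(m\ot\id)\,(\id\ot Y_{1,u,\la u})\,(\id\ot m)\,(Y_{1,\mu/u,\la}\ot\id)\ .
\end{equation}
\item[(ii)] With $j=(S\ot\id)\Delta$, we have $\check R^{(\la,\mu)}(u)\,j=j\,\Pi_{u,\mu}\Pi_{\la u}^{-1}$.
\item[(iii)] We have $\check R^{(\la,\la)}(1)=\id$ and $\check R^{(\mu,\la)}(u^{-1})\check R^{(\la,\mu)}(u)=\id$.
\item[(iv)] In total degree $n$, the denominators of $\check R^{(\la,\mu)}(u)$ divide a power of $d_n(\la u)$, where $d_n(\la)=\prod_{i\leq n}\det(\Pi_\la|_{H_i})$.
\item[(v)] The constant limit is
\[
\check R^{(\la,\mu)}(0)=\bigl(\Pi_\mu\, m\,(\id\ot\Pi_\mu^{-1})\ot t_\mu\bigr)\,\si_2\,(\Delta\ot\id)\ .
\]
Its block from $V\ot V$ to $V\ot V$ is $\mu\si$.
\end{itemize}
\end{prop}

\begin{exa}
In total degree $1$, Formula \eqref{R} does not involve $\si$. For $w\in V$, it gives
\begin{align*}
\check R^{(\la,\mu)}(u)(w\ot1)&=\frac{1-\mu}{1-\la u}\ w\ot 1+\frac{\mu-\la u}{1-\la u}\ 1\ot w\ ,\\
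\check R^{(\la,\mu)}(u)(1\ot w)&=\frac{1-u}{1-\la u}\ w\ot 1+\frac{u(1-\la)}{1-\la u}\ 1\ot w\ .
\end{align*}
These are six-vertex weights. In particular the dependence on $u$ is not a scalar factor.
\end{exa}

\paragraph{Finite-dimensional solutions.} For $\la\in\CC$, let $L_\la\subset H$ be the image of $\Pi_\la$. If $\Pi_\la$ vanishes on some $H_n$, then it vanishes in all higher degrees
by Formula \eqref{rec} below, and $L_\la$ is finite-dimensional.

\begin{coro}
Assume that the conditions of Theorem \ref{th-H} hold. For all $\la,\mu\in\CC$, the operator $\check R^{(\la,\mu)}(u)$ is, in each degree, a well-defined rational
function of $u$. It sends $L_\la\ot L_\mu$ to $L_\mu\ot L_\la$, and its restrictions satisfy \eqref{YBmixed}.
\end{coro}
\begin{proof}
Since $d_n(0)=1$, item (iv) allows us to specialise $\la$ and $\mu$, also in \eqref{YBmixed}. Multiplying \eqref{R} on the right by $\id\ot\Pi_\mu$
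removes $\Pi_\mu^{-1}$. The resulting identity can be specialised, and shows that $H\ot L_\mu$ is sent to $L_\mu\ot H$. In the same way,
\eqref{R2} shows that $L_\la\ot H$ is sent to $H\ot L_\la$. It remains to take the intersection.
\end{proof}

\begin{exa}[Hecke algebra]
Let $\si=qg$, where $g$ is the standard Hecke $R$-matrix on a space $V$ of dimension $N-1$, with eigenvalues $q$ and $-q^{-1}$ and $q$ generic.
The Nichols algebra is the $q$-symmetric algebra of $V$, and $m_n\si_i=q^2m_n$ on $V^{\ot n}$. By \eqref{rec}, the operator $\Pi_{a,b}$ is
the scalar $(a,b)_n$ of Example \ref{ex-line} on $H_n$. So (b) holds. For $\la=q^{-2k}$ we find
\[
L_\la=H_0\oplus\dots\oplus H_k\cong S^{(k)}_q(\CC^N)\ .
\]
For $\la=\mu=q^{-2k}$, item (ii) gives the eigenvalues
\[
\prod_{i=0}^{n-1}\frac{u-q^{2i-2k}}{1-uq^{2i-2k}}\ ,\qquad n=0,\dots,k\ .
\]
Up to normalisation and $u\mapsto u^{-1}$, they are the familiar eigenvalues of the fused $R$-matrix expanded in \cite{CP}.
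\end{exa}

\begin{exa}[Cominuscule weights]
Let $\mathfrak g$ be a simple Lie algebra and let $\alpha$ be a simple root with coefficient $1$ in the highest root. Denote by $\mathfrak l$ and $\mathfrak n$
the Levi factor and the nilradical of the corresponding parabolic subalgebra, and let $q$ be transcendental. The algebra $H=U_q(\mathfrak n)$
is the Nichols algebra of its degree $1$ part, in the braided category of $U_q(\mathfrak l)$-modules \cite{Gra}. It has the character of the symmetric algebra of $\mathfrak n$,
which is a multiplicity-free $\mathfrak l$-module \cite{Sch}. The operators $\Pi_\la$ commute with $U_q(\mathfrak l)$, hence with each other. So Theorems
\ref{th-V} and \ref{th-H} apply.

By the usual construction of highest weight modules from Nichols algebras \cite{Ros}, the space $L_\la$ for $\la=q_\alpha^{-2k}$ is the simple
$U_q(\mathfrak g)$-module of highest weight $k\omega_\alpha$. Here $\si$ is normalised to act by $q_\alpha^2$ on the square of the generator attached to $\alpha$.
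This covers all the nodes for $sl(N)$, the vector node for $so(N)$, the spin nodes for $so(2n)$, the long node for $sp(2n)$, and the
minuscule nodes for $E_6$ and $E_7$. For the vector node of $so(N+2)$, the operator $\si$ is a multiple of the BMW $R$-matrix of $so(N)$.
\end{exa}

\begin{exa}[Braidings from finite groups]
Let $X=\mathbb F_3$ with $x\tr y=-x-y$, or $X=\mathbb F_4=\{0,1,\omega,\omega^2\}$ with $x\tr y=\omega^2x+\omega y$. In both cases $x\tr(y\tr x)=y$.
Let $V$ have the basis $(e_x)_{x\in X}$ and set
\[
\si(e_x\ot e_y)=-\,e_{x\tr y}\ot e_x\ .
\]
The Nichols algebras have dimensions $12$ and $72$ \cite{MS,Gr}. With $z=x\tr y$, their quadratic relations are $e_x^2=0$ and $e_xe_y+e_ze_x+e_ye_z=0$.
Multiplying by a generator gives
\begin{equation}\label{rack}
e_xe_ye_z=-e_xe_ze_x\ ,\qquad e_ye_ze_x=-e_xe_ye_x=-e_ye_xe_y\ .
\end{equation}
By the quadratic relations, condition (a) on $e_w\ot e_y\ot e_v$ reads
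\[
e_{w\tr y}\,e_v\,e_{w\tr v}=e_{y\tr v}\,e_{w\tr(y\tr v)}\,e_y\ .
\]
If $w=y$ or $y=v$, this follows from \eqref{rack}. If $v=w$ or $v=w\tr y$, both sides contain a square. Up to an affine transformation of $X$,
the only other case is $(w,y,v)=(0,1,\omega^2)$ in $\mathbb F_4$, and there both sides equal $e_\omega e_{\omega^2}e_1$.

So $\check R^{(\la,\la)}(u)$ is, for generic $\la$, a regular $R$-matrix with $12$ or $72$ states. As usual, its derivative at $u=1$ is the density of an
integrable nearest-neighbour Hamiltonian.
\end{exa}

\begin{rem}
The algebra $H$ need not be the Nichols algebra. If $\si$ is the flip and $H$ is the enveloping algebra of a graded Lie algebra generated by $V$, condition
(a) says that this Lie algebra is two-step nilpotent.
\end{rem}

\begin{rem}
The normalisation of $\si$ matters. If $\si_1\neq\si_2$ and $\si$ is replaced by $c\si$ with $c$ generic, then $\Omega$ is invertible and $Z\neq0$, so
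neither formula satisfies the YB equation. In the Hecke and BMW cases, the normalisation used above makes $-1$ an eigenvalue.
\end{rem}

\section{Proof of the Baxterisation formulas}\label{sec-proof}

The argument has five steps:
\begin{itemize}
\item we prove Theorem \ref{th-V} by solving the exchange equations on three strands;
\item we show that the cubic condition is equivalent to the commutation of the Shapovalov operators;
\item we equip $H$ with an action and a coaction which $m$ and $Y$ preserve;
\item we use them to reduce the relations between the two halves of \eqref{R} to identities between Shapovalov operators;
\item we deduce the YB equation and Proposition \ref{prop}.
\end{itemize}

\paragraph{Cayley transform.} In this paragraph, write $a=\si_1$ and $b=\si_2$. We have $\check R(u)=-\si+u(1-\si^2)+O(u^2)$.
So the coefficient of $uv$ in the difference of the two sides of \eqref{YB} is $W(a,b)-W(b,a)$, where
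\[
W(a,b)=a+a^2+a^2b+ba^2+ba^2b+b^2ab^2\ .
\]
On the other hand, the braid relation gives
\[
\Omega\,(a+ab)=W(a,b)+ab+ba+aba\,(2+a+b)\ .
\]
Both $\Omega$ and the terms following $W(a,b)$ are symmetric in $a$ and $b$. Hence $W(a,b)-W(b,a)=\Omega Z$, and the condition $\Omega Z=0$ is necessary.

Conversely, assume $\Omega Z=0$. Let $x_1,x_2,x_3$ be indeterminates, with sum $s$ and product $p$. Set
\[
f=x_1x_2-(x_1+x_2)x_3\,b+x_3^2\,ba\ ,\qquad g=x_1^2-x_1(x_2+x_3)\,a+x_2x_3\,ab\ ,
\]
and $T=1+b+ba$. Expanding, one finds
\begin{align*}
(x_1-x_2a)f-(x_2-x_3b)g&=pZ\ ,\\
(x_1-x_2a)+(x_2-x_3b)(1+a)+x_3T&=s\ .
\end{align*}
By \eqref{Omega} we have $(1+a)TZ=0$, so that $(x_1-x_2a)TZ=(x_1+x_2)TZ$. Combining these three identities gives two expressions of one operator:
\begin{align*}
F(x_1,x_2,x_3)&=(x_2-x_3b)\bigl(sg+p(1+a)Z\bigr)\\
&=(x_1-x_2a)\Bigl(sf-pZ-\frac{p\,x_3}{x_1+x_2}\,TZ\Bigr)\ .
\end{align*}
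The last factor is symmetric in $x_2,x_3$ in the first line, and in $x_1,x_2$ in the second line. Therefore
\[
F(x_2,x_1,x_3)=\check R_1(x_2/x_1)\,F(x_1,x_2,x_3)\ ,\quad F(x_1,x_3,x_2)=\check R_2(x_3/x_2)\,F(x_1,x_2,x_3)\ .
\]
Moreover $F$ is invertible, since $F(x_1,x_2,0)=(x_1+x_2)x_1x_2(x_1-x_2a)$. Computing $F(x_3,x_2,x_1)F(x_1,x_2,x_3)^{-1}$ in the two possible
ways gives \eqref{YB}, with $u=x_2/x_1$ and $v=x_3/x_2$. Theorem \ref{th-V} is proved.

\paragraph{Commutation of the Shapovalov operators.} Define $G_\la=m(1-\la\si):H\ot H\to H$. The elements of $V$ are primitive, so \eqref{Hopf} gives
\begin{equation}\label{rec}
\Pi_\la\, m=G_\la\,(\id\ot\Pi_\la)\qquad\text{on }V\ot H\ .
\end{equation}
Formula \eqref{Z} defines $Z$ on the whole of $H^{\ot3}$. By naturality,
\[
G_\la(\id\ot G_\la)=m_3(1-\la\si_2\si_1)(1-\la\si_2)\ ,\qquad G_\la(G_\la\ot\id)=m_3(1-\la\si_1\si_2)(1-\la\si_1)\ .
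\]
The terms in $\la^2$ agree, and thus
\begin{equation}\label{assoc}
G_\la(\id\ot G_\la)-G_\la(G_\la\ot\id)=\la\, m_3Z\ .
\end{equation}

\begin{lem}\label{lem-comm}
Conditions (a) and (b) of Theorem \ref{th-H} are equivalent.
\end{lem}
\begin{proof}
Assume (a). We first show that $m_3Z$ vanishes on $V\ot H_n\ot V$ for every $n\geq0$. On $V^{\ot(n+2)}$, set
\[
E_i=m_{n+2}\,(1-\si_{i+1})\,(\si_i\cdots\si_1)\,(\si_{i+2}\cdots\si_{n+1})\ ,\qquad 0\leq i\leq n\ .
\]
Condition (a), used at the positions $i+1,i+2,i+3$, gives $E_i=E_{i+1}$. The restriction of $m_3Z$ to $V\ot H_n\ot V$ is induced by $E_n-E_0$, so it is zero.

Next we claim that
\begin{equation}\label{rec2}
\Pi_\la\, m=G_\la\,(\Pi_\la\ot\id)\qquad\text{on }H\ot V\ .
\end{equation}
This is clear on $H_0\ot V$. If it holds on $H_n\ot V$, then \eqref{rec} and \eqref{assoc} give, on $V\ot H_n\ot V$,
\begin{equation}\label{step}
\begin{aligned}
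\Pi_\la\, m_3&=G_\la(\id\ot G_\la)(\id\ot\Pi_\la\ot\id)\\
&=G_\la(\Pi_\la m\ot\id)+\la\, m_3Z\,(\id\ot\Pi_\la\ot\id)\ .
\end{aligned}
\end{equation}
The last term vanishes and $H_{n+1}=VH_n$, which proves the claim.

Composing \eqref{rec2} with $\si$ gives $\Pi_\mu m\si=G_\mu\si(\id\ot\Pi_\mu)$ on $V\ot H$. Together with \eqref{rec}, this yields
\begin{equation}\label{sym}
\Pi_\mu\Pi_\la\, m=m\,(1-\mu\si)(1-\la\si)\,(\id\ot\Pi_\mu\Pi_\la)\qquad\text{on }V\ot H\ .
\end{equation}
Condition (b) follows by induction on the degree.

Now make no assumption. The map $m_3Z$ is always zero on $V\ot H_0\ot V$. So \eqref{rec2} holds on $V\ot V$, and \eqref{step} holds for $n=1$, with last term
$\la(1-\la)m_3Z$. On $H_2$ the operator $\Pi_\la$ is induced by $(1-\la)(1-\la\si)$, so the Shapovalov operators commute there. In degree $3$, lifted to $V^{\ot3}$, the right-hand side of
\eqref{sym} acquires the extra term
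\[
-\la\mu(1-\mu)(1-\la)\ m_3Z\,\si_2\si_1\,(1-\la\si_2)\ .
\]
Exchanging $\la$ and $\mu$ and subtracting, we obtain on $V^{\ot3}$
\[
(\Pi_\mu\Pi_\la-\Pi_\la\Pi_\mu)\,m_3=\la\mu(1-\la)(1-\mu)(\la-\mu)\ m_3Z\,\si_2\si_1\si_2\ .
\]
Thus (b) implies (a).
\end{proof}

Under (b), all the operators $\Pi_{a,b}$ commute with each other, by \eqref{Pi-val}. In particular they commute with $S=\Pi_{0,1}$.

\paragraph{Action and coaction.} In this paragraph $H$ is any pre-Nichols algebra. We use Sweedler's notation $\Delta x=x_{(1)}\ot x_{(2)}$. Define the twisted
adjoint action and coaction by
\[
\rho_{a,b}=m_3\,(t_a\ot\id\ot t_bS)\,\si_2\,(\Delta\ot\id)\ ,\qquad \kappa_{a,b}=(m\ot\id)\,(t_a\ot t_bS\ot\id)\,\si_2\,\Delta_3\ .
\]
Expanding $\Delta m$ and $Sm$, respectively $\Delta m$ and $\Delta S$, by means of \eqref{Hopf} gives
\begin{equation}\label{inter}
\Pi_{a,b}\,m=\rho_{a,b}\,(\id\ot\Pi_{a,b})\ ,\qquad \Delta\,\Pi_{a,b}=(\id\ot\Pi_{a,b})\,\kappa_{a,b}\ .
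\end{equation}
Let $M_{a,b}$ be $H$ with the left action $\rho_{a,b}$ and the left coaction $\Delta$. Let $N_{a,b}$ be $H$ with the left action $m$ and the left coaction $\kappa_{a,b}$.
A tensor product is equipped with the action and the coaction
\[
(\rho\ot\rho')\,(\id\ot\si\ot\id)\,(\Delta\ot\id\ot\id)\ ,\qquad (m\ot\id\ot\id)\,(\id\ot\si\ot\id)\,(\kappa\ot\kappa')\ .
\]
We call \emph{morphism} a natural map which preserves the action and the coaction. Products and tensor products of morphisms are morphisms. By \eqref{inter},
$\Pi_{a,b}$ is a morphism from $N_{a,b}$ to $M_{a,b}$.

\begin{lem}\label{lem-mor}
The maps $m:M_{a,b}\ot M_{b,c}\to M_{a,c}$ and $Y_{a,b,c}:M_{a,c}\to M_{a,b}\ot M_{b,c}$ are morphisms.
\end{lem}
\begin{proof}
The first relation of \eqref{Hopf} says that $m$ preserves the coaction. It also says that $\Delta:N_{a,c}\to N_{a,b}\ot N_{b,c}$ preserves the action.

Let $x$ act on $y\ot z\in M_{a,b}\ot M_{b,c}$ and apply $m$. Omitting the crossings, the result is
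\[
t_a(x_{(1)})\,y\ t_b\bigl(S(x_{(2)})\,x_{(3)}\bigr)\,z\ t_cS(x_{(4)})\ .
\]
Both $x_{(2)}$ and $x_{(3)}$ cross $y$ and nothing else. By naturality they cancel, and we are left with $\rho_{a,c}(x\ot yz)$.

Similarly, the coaction of $N_{a,b}\ot N_{b,c}$ on $\Delta x$ is
\[
t_a(x_{(1)})\ t_b\bigl(S(x_{(3)})\,x_{(4)}\bigr)\,t_cS(x_{(6)})\ot x_{(2)}\ot x_{(5)}\ .
\]
Both $x_{(3)}$ and $x_{(4)}$ cross $x_{(2)}$ and nothing else. They cancel, and we are left with $(\id\ot\Delta)\kappa_{a,c}(x)$.

So $m$ and $\Delta$ are morphisms, and $Y_{a,b,c}$ is a morphism by \eqref{Y}.
\end{proof}

The coaction on $M_{a,b}\ot M_{b,c}$ does not depend on the parameters. We denote it by $\delta$, and we call $w$ coinvariant if $\delta w=1\ot w$.

\begin{lem}\label{lem-uniq}
Let $h_0=1$ and let $h_1,\dots,h_n$ be algebraically independent.
\begin{itemize}
\item[(i)] A morphism with source $M_{h_0,h_1}\ot\dots\ot M_{h_{n-1},h_n}$ is determined by its restriction to $1\ot H^{\ot(n-1)}$. It is also determined by its restriction
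to $H^{\ot(n-1)}\ot1$.
\item[(ii)] An operator $\Phi$ on $H\ot H$ which preserves $\delta$ is determined by $(\id\ot\ep)\Phi$. It is also determined by $(\ep\ot\id)\Phi$.
\item[(iii)] The coinvariants form the image of $j=(S\ot\id)\Delta$. A morphism with source $M_{h_0,h_1}\ot M_{h_1,h_2}$ is determined by its restriction to them.
\end{itemize}
\end{lem}
\begin{proof}
(i) Denote the actions by a dot. The map $x\ot w\mapsto x\cdot(1\ot w)$ is the composition of $x\ot w\mapsto x_{(1)}\ot x_{(2)}\cdot w$ with $\Pi_{h_0,h_1}\ot\id$.
The first of these is the identity plus terms which lower the degree of the first factor. So the map is bijective. Likewise $x\ot w\mapsto x\cdot(w\ot1)$ is the
composition of the braiding of $x$ over $w$, of a unitriangular map, and of $\id\ot\Pi_{h_{n-1},h_n}$. Thus each of the two subspaces generates the module.

(ii) The two maps
\[
(\id\ot\id\ot\ep)\,\delta=(m\ot\id)\,\si_2\,(\Delta\ot\id)\ ,\qquad(\id\ot\ep\ot\id)\,\delta=(m\ot\id)\,(\id\ot\Delta)
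\]
are equal to $\si$, respectively $\id$, plus terms which raise the degree of the first factor. They are therefore bijective, and the claim follows from $\delta\Phi=(\id\ot\Phi)\delta$.

(iii) We have $j=(\Pi_{0,1}\ot\Pi_{1,0})\Delta$. By the previous proof, $j$ sends the coaction $\kappa_{0,0}$, which is trivial, to $\delta$. So its image consists of coinvariants. By the argument in (ii),
a coinvariant $w$ is determined by $(\ep\ot\id)w$. Since $(\ep\ot\id)j=\id$, there are no other coinvariants.

Finally, in each total degree, the map $x\ot y\mapsto x\cdot j(y)$ is a square matrix depending polynomially on $h_1,h_2$. For $h_1=h_2=0$ it is the bijection
$x\ot y\mapsto xS(y_{(1)})\ot y_{(2)}$. So it is generically bijective, and the coinvariants generate the module.
\end{proof}

\paragraph{Exchange operators.} Attach two indeterminates $x_i,y_i$ to the $i$-th factor of $H^{\ot n}$. Put $h_0=1$ and $h_i=h_{i-1}x_i/y_i$, and regard $H^{\ot n}$ as
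$M_{h_0,h_1}\ot\dots\ot M_{h_{n-1},h_n}$. Exchanging $x_i$ with $x_{i+1}$, or $y_i$ with $y_{i+1}$, modifies only $h_i$. Write $(a,b,c)=(h_{i-1},h_i,h_{i+1})$ and let $b'$ be the new value of $h_i$.
We define the following operators on the factors $i$ and $i+1$:
\begin{align*}
A_i&=(\id\ot m)\,(Y_{a,b',b}\ot\id)&&\text{for the exchange of $x_i$ and $x_{i+1}$}\ ,\\
B_i&=(m\ot\id)\,(\id\ot Y_{b,b',c})&&\text{for the exchange of $y_i$ and $y_{i+1}$}\ .
\end{align*}
By Lemma \ref{lem-mor}, they are morphisms from the old tensor product to the new one. In a product of such operators, each one is taken with the
parameters produced by the operators to its right.

Since $Y_{a,b,c}(1)=1\ot1$, the operator $A_i$ fixes the tensors whose $i$-th factor is $1$, and $B_i$ fixes those whose $(i+1)$-th factor is $1$. On two factors, we also have
\begin{equation}\label{out}
(\id\ot\ep)A_1=\Pi_{a,b'}\Pi_{a,b}^{-1}\,(\id\ot\ep)\ ,\qquad(\ep\ot\id)B_1=\Pi_{b',c}\Pi_{b,c}^{-1}\,(\ep\ot\id)\ .
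\end{equation}

\begin{lem}\label{lem-rel}
For any $H$, we have $A_1B_2=B_2A_1$ and $A_2B_1=B_1A_2$. The relation $A_1A_2A_1=A_2A_1A_2$ holds if and only if (b) holds. If (b) holds, then also
$B_1B_2B_1=B_2B_1B_2$ and $A_iB_i=B_iA_i$.
\end{lem}
\begin{proof}
The operators $A_1$ and $B_2$ multiply the middle factor on the left and on the right, so they commute by associativity. The operators $A_2$ and $B_1$ both split the middle factor,
and they commute by \eqref{coass}.

For the braid relation of the $A_i$, it is enough by Lemma \ref{lem-uniq}(i) to restrict to $1\ot H\ot H$. There $A_1$ acts as the identity and only changes the parameters.
By Lemma \ref{lem-uniq}(ii) we may then apply $\ep$ to the last factor. Put $P_k=\Pi_{x_k/y_2}$. In $A_1A_2A_1$, the operator $A_2$ replaces $x_1$ by $x_3$ on the middle factor.
In $A_2A_1A_2$, the first $A_2$ replaces $x_2$ by $x_3$ and the second one replaces $x_1$ by $x_2$. By \eqref{out} and \eqref{Pi-val}, the relation is therefore equivalent to
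\[
P_3P_1^{-1}=P_2P_1^{-1}\,P_3P_2^{-1}\ .
\]
This follows from (b). Conversely, setting $x_1=0$ gives $P_1=\id$ and $P_3P_2=P_2P_3$, which is (b).

From now on assume (b). For the $B_i$, we restrict to $H\ot H\ot1$ and apply $\ep$ to the first factor. With $Q_k=\Pi_{x_2/y_k}$, the products $B_2B_1B_2$ and $B_1B_2B_1$ give respectively
\[
t_{y_1/y_3}\,Q_1Q_3^{-1}\qquad\text{and}\qquad t_{y_2/y_3}\,Q_2Q_3^{-1}\ t_{y_1/y_2}\,Q_1Q_2^{-1}\ .
\]
These are equal.

For the last relation we may take $n=2$. Put $\la=x_1/y_1$, $\mu=x_2/y_2$ and $u=y_1/y_2$, so that $h_0=1$ and $h_2=\la\mu$. The operators $A_1$ and $B_1$ preserve the coinvariants.
We have $(\id\ot\ep)j=S$ and $(\ep\ot\id)j=\id$, and $S$ commutes with the Shapovalov operators. So \eqref{out} gives
\[
A_1\,j=j\,\Pi_{a,b'}\Pi_{a,b}^{-1}\ ,\qquad B_1\,j=j\,\Pi_{b',c}\Pi_{b,c}^{-1}\ .
\]
The successive values of $h_1$ are $\la,\la u,\mu$ in $A_1B_1$, and $\la,\mu/u,\mu$ in $B_1A_1$. Using \eqref{Pi-val} and (b), we find
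\begin{equation}\label{eig}
\begin{aligned}
A_1B_1\,j&=j\ \Pi_{1,\mu}\,\Pi_{1,\la u}^{-1}\ \Pi_{\la u,\la\mu}\,\Pi_{\la,\la\mu}^{-1}=j\ \Pi_{u,\mu}\,\Pi_{\la u}^{-1}\ ,\\
B_1A_1\,j&=j\ \Pi_{\mu,\la\mu}\,\Pi_{\mu/u,\la\mu}^{-1}\ \Pi_{1,\mu/u}\,\Pi_{1,\la}^{-1}=j\ \Pi_{u,\mu}\,\Pi_{\la u}^{-1}\ .
\end{aligned}
\end{equation}
We conclude with Lemma \ref{lem-uniq}(iii).
\end{proof}

\paragraph{Yang--Baxter equation.} With the notation just used, $A_1B_1$ is the right-hand side of \eqref{R}. On three factors, choose $\la,\mu,\nu$ to be the ratios $x_i/y_i$, and put $u=y_1/y_2$
and $v=y_2/y_3$. Then \eqref{YBmixed} reads
\[
(A_1B_1)(A_2B_2)(A_1B_1)=(A_2B_2)(A_1B_1)(A_2B_2)\ .
\]
If (b) holds, Lemma \ref{lem-rel} turns the two sides into $A_1A_2A_1\,B_1B_2B_1$ and $A_2A_1A_2\,B_2B_1B_2$, which are equal. So (b) implies (c).

Conversely, $Y_{1,1,\mu}(w)=1\ot w$ by \eqref{Pi-val}. So for $u=v=1$ the operators $B_i$ are the identity, and (c) reduces to the braid relation for the $A_i$. By Lemma \ref{lem-rel} this implies (b).
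With Lemma \ref{lem-comm}, Theorem \ref{th-H} is proved.

\paragraph{Properties of the solution.} It remains to prove Proposition \ref{prop}. Item (i) is the relation $A_1B_1=B_1A_1$, and item (ii) is \eqref{eig}.

For (iii), we have $Y_{1,1,\la}(w)=1\ot w$ and $Y_{1,\la,\la}(w)=w\ot1$, which gives the regularity. By (ii), the morphism $\check R^{(\mu,\la)}(u^{-1})\check R^{(\la,\mu)}(u)$ acts on the coinvariants by
\[
\Pi_{1/u,\la}\,\Pi_{\mu/u}^{-1}\ \Pi_{u,\mu}\,\Pi_{\la u}^{-1}=\id\ .
\]
So it is the identity, by Lemma \ref{lem-uniq}(iii).

For (iv), the denominators in total degree $n$ divide a power of $d_n(\la u)\,d_n(\mu)$ by \eqref{R}. They divide a power of $u\,d_n(\la u)\,d_n(\la)$ by \eqref{R2}.
The polynomials $d_n(\mu)$ and $u\,d_n(\la)$ are coprime, and the claim follows.

For (v), we have $Y_{1,0,\mu}\Pi_\mu=(\id\ot t_\mu S)\Delta$ and $Y_{1,\mu,0}=(\Pi_\mu\ot t_\mu)\Delta$. Hence
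\begin{align*}
\check R^{(\la,\mu)}(0)\,(\id\ot\Pi_\mu)&=(\Pi_\mu\ot t_\mu)\,(\id\ot m)\,(\Delta m\ot S)\,(\id\ot\Delta)\\
&=(\Pi_\mu\,m\ot t_\mu)\,\si_2\,(\Delta\ot\id)\ ,
\end{align*}
by \eqref{Hopf} and the antipode axiom. This is the stated formula, since $\Pi_\mu$ is natural. On $V\ot V$, only the term $w\ot 1+1\ot w\mapsto 1\ot w$ of the coproduct of the first factor
contributes to the component in $V\ot V$, and this component is $\mu\si$. \qed

\end{document}
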